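\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{parts}{\begin{enumerate}[label=\textup{(\arabic{lemma}.\arabic*)},leftmargin=*]}{\end{enumerate}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon

\title{Three-dimensional graph drawings with few slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which maximum degrees all graphs can be drawn in three-dimensional space with straight edges, no crossings, and a bounded number of edge directions.
A constant number of directions is enough for all graphs of maximum degree $3$.
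No constant is enough for maximum degree $4$.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{straight-line drawing} of a graph, the vertices are distinct points, the edges are the segments between their ends, and no edge contains a third vertex.
Two segments have the same \emph{slope} if they are parallel.
Wade and Chu \cite{WC} defined the \emph{slope number} of a graph as the least number of slopes in such a drawing in the plane.

The basic problem about this parameter is whether it is controlled by the maximum degree $\Delta$.
It is not when $\Delta\ge5$ \cite{BMW,DSW,PP}.
For $\Delta=3$, Keszegh, Pach, P\'alv\"olgyi and T\'oth \cite{KPPT} showed that five slopes suffice, and Mukkamala and P\'alv\"olgyi \cite{MP} lowered this to four.
These drawings may have many crossings.

Dujmovi\'c, Eppstein, Suderman and Wood \cite{DESW} posed the same problem for drawings without crossings.
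Keszegh, Pach and P\'alv\"olgyi \cite{KPP} drew every planar graph without crossings using $2^{O(\Delta)}$ slopes.
Polynomially many slopes suffice for planar partial $3$-trees \cite{Jel}, and Knauer, Micek and Walczak \cite{KMW} obtained the tight bound $\Delta-1$ for outerplanar drawings when $\Delta\ge4$.

To avoid crossings in an arbitrary graph, one has to leave the plane.
Call a straight-line drawing in $\RR^3$ \emph{spatial} if edges meet only at common ends.
Every graph has a spatial drawing \cite{CELR}.
Few slopes in space have been studied for the three coordinate directions, where one must either bend the edges \cite{ESW} or restrict attention to special graphs \cite{Epp}.
We know of no earlier bound for spatial drawings of all cubic graphs.
We find the exact degree at which the number of slopes becomes unbounded.

\begin{mainthm}
There is a constant\/ $k$ such that every graph of maximum degree at most\/ $3$ has a spatial drawing with at most\/ $k$ slopes and with integer coordinates.
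For every\/ $k$, some graph of maximum degree\/ $4$ has no spatial drawing with\/ $k$ slopes.
\end{mainthm}

A generic projection turns the first statement into the theorem of \cite{KPPT}, with a larger constant.
The statement leaves no slack.
Prescribing the slopes of a cubic graph on $n$ vertices imposes $3n$ linear equations on $3n$ coordinates, whereas a drawing, its translates and its scaled copies span a space of dimension $4$.
So the equations have to be dependent, and the same few slopes must produce these dependencies in every component.
The second statement needs more than a count of equations, because the equations become highly dependent when many edges are coplanar.

We create dependencies by placing a sparse family of cycles in horizontal planes.
The main step is to show that, with boundedly many slopes, the resulting freedom lets any two remote vertices move independently.
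Nearby edges are kept apart by a separate, explicit placement, and the drawing is a small perturbation of it.

Several ideas come from earlier work.
The linear algebra is that of parallel redrawings \cite{Whi}.
The main step combines Rosenfeld's counting method \cite{Ros,WW} with a theorem of Easo, Severo and Tassion \cite{EST} on cutsets.
The explicit placement rounds vertices to grids of varying mesh, as in \cite{KPP}, and avoids the zeros of a determinant, as in work on rigidity with few locations \cite{AN,FJ}.
The lower bound builds on the encoding argument of \cite{PP}.

The constant $k$ is large, and we do not estimate it.
The theorem does not decide the two questions about the plane raised in \cite{KMW}, which concern degree $4$ and a polynomial bound for planar graphs.

\section{Basic definitions}

Every graph of maximum degree at most $3$ is a subgraph of a cubic graph, so until Section~\ref{sec:four} we fix a simple cubic graph $G$.
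The letters $c$ and $C$ denote positive absolute constants, which may change between occurrences, and \emph{bounded} means bounded by an absolute constant.
Distances are measured in $G$ unless indicated otherwise.
We write $\partial X$ for the set of edges with exactly one end in $X$, and logarithms have base $2$.

\begin{lemma}\label{lem:frames}
There is a family of disjoint induced cycles of\/ $G$, called \emph{frames}, with the following properties.
\begin{parts}
\item\label{far} Distinct frames\/ $B$ and\/ $B'$ are at distance at least\/ $\log|B|+\log|B'|+4$.
\item\label{geo} Any two vertices\/ $x,y$ of a frame\/ $B$ satisfy\/ $\dist_B(x,y)\le C\dist(x,y)$.
\item\label{iso} If a set\/ $X\subseteq V(G)$ contains exactly\/ $j$ frames, then\/ $|\partial X|+j\ge c|X|^{2/3}$.
\end{parts}
\end{lemma}

\begin{proof}
By the usual girth bound, there is $C_1\ge1$ such that a nonempty graph with at most $s$ vertices, and with at least $\frac54$ times as many edges as vertices, has a cycle of length at most $C_1\log s$.
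Put $\epsilon=1/(100C_1)$, and fix $g_0$ such that $\epsilon g\ge2\log g+4$ for all $g\ge g_0$.

We select the frames in stages $g=g_0,g_0+1,\ldots$\,.
At stage $g$, the \emph{cost} of a cycle $B$ is
\[
|B|+\max\{0,\,2g-d(B)/\epsilon\},
\]
where $d(B)$ is the distance from $B$ to the frames selected so far, possibly infinite.
As long as some cycle has cost at most $g$, we select a cheapest one.
A frame selected at stage $g$ has length at most $g$ and lies at distance at least $\epsilon g$ from all earlier frames.
This gives \ref{far}.
Moreover,
\begin{equation}\label{eq:maximal}
\text{every cycle of length at most $g$ is within distance $2\epsilon g$ of a frame of stage at most $g$.}
\end{equation}

Let $Q$ be a path of length $\ell$ that joins two vertices $x,y$ of a frame $B$ and has no other vertex and no edge in $B$.
Replacing the shorter arc of $B$ between $x$ and $y$ by $Q$ decreases $d(B)$ by at most $\ell$.
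As $B$ was cheapest, $\dist_B(x,y)\le\ell+\ell/\epsilon$.
A shortest path between two vertices of $B$ splits into such paths and edges of $B$, so \ref{geo} follows.
If $\ell=1$, then $d(B)$ does not decrease at all and the new cycle is cheaper.
Hence $B$ is induced.

By \eqref{eq:maximal}, every component of $G$ contains a frame, so $|\partial X|+j\ge1$ for nonempty $X$.
It remains to rule out $|\partial X|+j<s^{2/3}$ when $s=|X|$ is large.
Put $g=\lceil C_1\log s\rceil$, and delete from $X$ all vertices within distance $2\epsilon g$ of a frame of stage at most $g$.
Each deleted vertex is within this distance of an edge of $\partial X$ or of such a frame contained in $X$.
So at most $Cs^{2/3}g\,3^{2\epsilon g}=o(s)$ vertices are deleted.
The rest of $X$ spans $(\frac32-o(1))s$ edges and therefore contains a cycle of length at most $g$.
This contradicts \eqref{eq:maximal}.
\end{proof}

A \emph{placement} is any map $p\colon V(G)\to\RR^3$.
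It is \emph{level} if every frame lies in a horizontal plane.
The level placements form a vector space $\MM$.
Its coordinates are the coordinates of the vertices, except that the vertices of a frame share one third coordinate, the \emph{height} of the frame.
Orient the edges arbitrarily, and write $p(e)=p_u-p_v$ for an edge $e=uv$.
The edge is \emph{collapsed} if $p(e)=0$.

We attach one \emph{row} to every edge of a frame and two rows to every other edge.
A row $f$ has the same ends as its edge $e$, and we put $p(f)=p(e)$.
Thus there are four rows at every vertex of a frame and six at every other vertex.
Given a vector $n_f\in\RR^3$, called the \emph{normal} of $f$, we identify $f$ with the linear form
\[
A_f(p)=\langle n_f,p(f)\rangle
\]
on $\MM$.
A \emph{solution} is a level placement on which all rows vanish.

Normals are \emph{generic} if their coordinates are algebraically independent over $\mathbb{Q}$.
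Generic normals give the largest possible rank of the rows, which we denote by $\rho$.
Let $F$ be the set of edges that are collapsed in all solutions for generic normals.
Let $\MM_F$ be the space of level placements in which all edges of $F$ are collapsed.

Finally, a level placement $p$ determines \emph{natural normals}.
If $p(e)=(x,y,z)$, these are $(y,-x,0)$ for the first row of $e$ and $(z,0,-x)$ for the second row, when there is one.
With these normals, $p$ is a solution.

\begin{lemma}\label{lem:rows}
\leavevmode
\begin{parts}
\item\label{collapse} For any normals that give rank\/ $\rho$, all solutions belong to\/ $\MM_F$.
\item\label{minor} There is a nonzero polynomial\/ $P_0$ on\/ $\MM$ such that, whenever\/ $P_0(p)\ne0$, the rows of the edges outside\/ $F$, with the natural normals of\/ $p$, are linearly independent on\/ $\MM_F$.
Its degree is at most\/ $6|B|$ in the height of a frame\/ $B$ and at most\/ $6$ in every other coordinate.
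\end{parts}
\end{lemma}

\begin{proof}
Let $e\in F$, and append a coordinate of $p(e)$ to the rows as a further linear form.
For generic normals the rank remains $\rho$, so all minors of order $\rho+1$ vanish identically.
Hence the new form is spanned by the rows whenever they have rank $\rho$.
This proves \ref{collapse}.

For generic normals, some solution $q\in\MM_F$ has no collapsed edge outside $F$.
For $e\notin F$, the vector $q(e)=(x_e,y_e,z_e)$ is parallel to the cross product of the two normals of $e$ or, if $e$ lies on a frame, of its normal and a vertical vector.
Consequently the ratios $y_e/x_e$ for all $e\notin F$, together with the ratios $z_e/x_e$ for those not on a frame, are algebraically independent.
They are then algebraically independent as rational functions on $\MM_F$, so their differentials are linearly independent at some point.
Up to nonzero factors, these differentials are the rows with natural normals.
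Write these rows in a fixed basis of $\MM_F$, and take for $P_0$ a maximal minor that does not vanish identically.
Each row is linear in the positions of its ends, which gives the degree bounds.
\end{proof}

\section{Remote vertices}

We use two published results about a connected infinite graph $\Gamma$ of bounded degree.
The first is due to Varopoulos \cite{Var}; see also \cite[Section~14]{Woe}.
If $|\partial X|\ge c|X|^{2/3}$ for all finite $X$, then simple random walk is at its starting vertex at time $t$ with probability $O(t^{-3/2})$, uniformly in that vertex.
In particular, $\Gamma$ is \emph{uniformly transient}: the probability of never returning is bounded away from zero.
The second is due to Easo, Severo and Tassion \cite{EST}.
If $\Gamma$ is uniformly transient, then there is $K$ such that every vertex is separated from infinity by at most $K^j$ inclusion-minimal edge sets of size $j$.

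Call a set $X$ of vertices \emph{solid} if it is finite and connected and $\Gamma-X$ has no finite component.

\begin{lemma}\label{lem:solid}
For all\/ $c$ and\/ $d$ there is\/ $K$ with the following property.
If\/ $\Gamma$ has maximum degree at most\/ $d$ and\/ $|\partial X|\ge c|X|^{2/3}$ for all finite\/ $X$, then every vertex of\/ $\Gamma$ lies in at most\/ $K^j$ solid sets\/ $X$ with\/ $|\partial X|=j$.
\end{lemma}

\begin{proof}
If $X$ is solid and $v\in X$, then $\partial X$ is a minimal edge set separating $v$ from infinity, and it determines $X$.
So the results above give a constant $K$ for each connected $\Gamma$.
Suppose no single constant works.
For every $K\in\mathbb{N}$, take a connected counterexample $\Gamma_K$ and finitely many solid sets witnessing this.
Join each $\Gamma_K$ to $\Gamma_{K+1}$ by an edge that avoids these sets.
The resulting graph is connected, has bounded degree, and satisfies the same inequality, but it admits no constant $K$.
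\end{proof}

Fix an integer $R$ with $cR^{2/3}\ge40$, where $c$ is the constant in \ref{iso}.
Two vertices are \emph{remote} if their distance exceeds $2R$ and no frame is within distance $R$ of both.

\begin{lemma}\label{lem:remote}
There are normals that give rank\/ $\rho$, take a bounded number of distinct values, and have the following property.
For any remote vertices\/ $u$ and\/ $w$, the map\/ $p\mapsto p_u-p_w$ takes the space of solutions onto\/ $\RR^3$.
\end{lemma}

\begin{proof}
A minor of the matrix of rows is linear in the normal of each row involved.
Hence there are $\rho$ rows that are independent when each of them receives a suitable coordinate vector $n^0_f$ as its normal.
Let $H$ be the multigraph on $V(G)$ whose edges are these rows.
All other rows get the normal $0$.

For every row $f$ of $H$ we introduce three \emph{variables} $(f,1),(f,2),(f,3)$.
Their values $t_{f,i}$ define the normal $n_f=n^0_f+(t_{f,1},t_{f,2},t_{f,3})$.
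Colour the variables with a bounded number of colours so that distinct variables whose rows are within distance $R$ have different colours.
Each colour gets a list of $k$ admissible values, where $k$ is a large absolute constant.
We take all these values algebraically independent.
We also take them so small that each of the finitely many linear independences established below for the normals $n^0$ survives every assignment.
In particular, the rows of $H$ stay independent.

\medskip
\noindent\emph{Step 1: counting dimensions.}
Let $X$ be a subgraph of $H$.
Let $\df(X)$ be the number of pairs consisting of a vertex of $X$ and a row at this vertex that does not belong to $X$; rows outside $H$ count as well.
Let $\varphi(X)$ be the number of frames meeting $V(X)$, and let $\varphi_0(X)$ be the number of frames contained in $V(X)$.
Put $D(X)=\df(X)+\varphi_0(X)$.
Every edge of $G$ leaving $V(X)$ contributes to $\df(X)$, and a frame that meets $V(X)$ without being contained in it has two such edges.
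With \ref{iso}, this gives
\begin{equation}\label{eq:D}
\varphi(X)-\varphi_0(X)\le\tfrac12\df(X)\qquad\text{and}\qquad D(X)\ge c|V(X)|^{2/3}.
\end{equation}

Let $\MM(X)$ be the space of restrictions of level placements to $V(X)$.
If $b$ vertices of $X$ lie on frames, then $\dim\MM(X)=3|V(X)|-b+\varphi(X)$ and $\df(X)=6|V(X)|-2b-2|E(X)|$.
The rows of $X$ are independent on $\MM(X)$.
Their common kernel $K(X)$ therefore satisfies
\begin{equation}\label{eq:dim}
\dim K(X)=\tfrac12\df(X)+\varphi(X).
\end{equation}

We build an infinite graph $\Gamma$ from the simple graph underlying $H$.
To each vertex we attach, by an edge, one infinite binary tree for every row at this vertex that is not in $H$.
We also attach one more tree to one vertex of every frame.
A finite set whose part in $V(H)$ is $X_0$ has at least $\frac12D(H[X_0])$ boundary edges in $\Gamma$.
It also has at least as many boundary edges as it has vertices in the trees.
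By \eqref{eq:D}, Lemma~\ref{lem:solid} applies to $\Gamma$ with absolute constants.

The \emph{hull} of a connected subgraph $S$ of $H$ consists of $V(S)$ and the finite components of $\Gamma-V(S)$.
The hull is solid, and so is each of these finite components $Y$.
No tree is attached to $Y$.
Thus all rows at $Y$ belong to $H$, and every frame meeting $Y$ also meets $V(S)$.

\medskip
\noindent\emph{Step 2: bad assignments and their records.}
An assignment of values to a set $U$ of variables is \emph{bad} if there exist
\begin{itemize}
\item nonzero weights $\omega_f$ on some rows of $H$, all of whose variables are in $U$,
\item a component $S$, with more than $R$ vertices, of the graph formed by the weighted rows,
\item a set $Z$ of at most two vertices,
\end{itemize}
such that all weighted rows lie in the hull of $S$, and $\sum\omega_fA_f$ vanishes on every level placement that is zero on $Z$ and outside the hull.
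Otherwise the assignment is \emph{good}.
Restrictions of good assignments are good.

Consider a bad assignment, and fix a vertex $v$ of the hull.
The following procedure uses the normals $n^0$ only.
It maintains a connected graph $X$ with $S\subseteq X\subseteq H$, and a set $W$ of variables of rows of $S$.
Initially $X$ is the subgraph of $H$ induced on the hull, and $W$ is empty.

The \emph{length} of a variable $(f,i)$ is the linear form that maps $p$ to the $i$th coordinate of $p(f)$.
Order the variables once and for all.
As long as possible, take the first variable $(f,i)$ with $f\in E(X)$ whose length on $K(X)$ is not spanned by the lengths of $W$, and proceed as follows.
\begin{itemize}
\item If $f$ belongs to $S$, add $(f,i)$ to $W$.
\item If $f$ does not belong to $S$ but both its ends do, delete $f$ from $X$.
This increases $\df(X)$ by $2$.
\item Otherwise, an end of $f$ lies in a finite component $Y$ of $\Gamma-V(S)$.
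Delete $Y$ from $X$.
This increases $\df(X)$ by the number of rows leaving $Y$, which is at least the size of the boundary of $Y$ in $\Gamma$.
\end{itemize}
The number $\varphi(X)$ never changes.
The lengths of $W$ stay independent, because elements of the old space $K(X)$ restrict to elements of the new one.

From now on $X$ is the final graph and $D=D(X)$.
An element of $K(X)$ on which the lengths of $W$ vanish has all lengths zero, so it is constant.
By \eqref{eq:dim} and \eqref{eq:D},
\[
|W|=\tfrac12\df(X)+\varphi(X)-3\le2D,\qquad\text{and}\qquad D\ge cR^{2/3}\ge40.
\]

The \emph{record} of the procedure lists the hull, the type of each step, and for steps of the third type the end of $f$ and the set $Y$.
The record determines $X$ and $W$, since at each step the variable $(f,i)$ can be recomputed from the earlier entries.
There are at most $3D$ steps.
The boundary of the hull in $\Gamma$ has size at most $\df(X)+\varphi(X)\le2D$, and the boundaries of the deleted sets have total size at most $D$.
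Each of these solid sets contains a known vertex.
By Lemma~\ref{lem:solid}, at most $C^D$ records occur for given $v$ and $D$.

Now use the normals of the bad assignment, giving the value $0$ to variables outside $U$.
As the values are small, the lengths of $W$ remain independent on $K(X)$.
Let $K'$ consist of those elements of $K(X)$ that are zero on $Z\cap V(X)$ and have height zero on the frames not contained in $V(X)$.
Its codimension in $K(X)$ is at most $6+\varphi(X)-\varphi_0(X)$.
Hence there is $W'\subseteq W$ whose lengths are independent on $K'$, with
\[
|W'|\ge\tfrac12\df(X)+\varphi_0(X)-9\ge\tfrac12D-9.
\]
The \emph{code} of the assignment consists of the record, the set $Z\cap V(X)$, and the set $W'$.
Since $|V(X)|\le CD^{3/2}$ and $|W|\le2D$, there are at most $C^D$ codes for given $v$ and $D$.
This constant does not depend on $k$.

We claim that \emph{two bad assignments $t$ and $t'$ on $U$ that have the same code and agree outside $W'$ are equal.}
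Let $(f,i)\in W'$.
In the space $K'$ of $t'$, choose $q$ on which the length of $(f,i)$ is $1$ and all other lengths of $W'$ are $0$.
Extend $q$ by zero.
The result is a level placement.
Let $\omega$ and $Z$ be the weights and the set that belong to $t$.
Then $q$ is zero on $Z$ and outside the hull.
Every weighted row either belongs to $X$ or lies in a deleted set $Y$, so it vanishes on $q$ for the normals of $t'$.
Evaluating with the normals of $t$ instead, we obtain
\[
0=\sum_h\omega_hA_h(q)=\omega_f\,(t_{f,i}-t'_{f,i}).
\]
Since $f$ belongs to $S$, we have $\omega_f\ne0$, and the claim follows.

\medskip
\noindent\emph{Step 3: a good assignment exists.}
Let $N(U)$ be the number of good assignments on $U$.
We show by induction on $|U|$ that
\[
N(U)\ge\tfrac k2\,N(U\setminus\{\xi\})\qquad\text{for all $\xi\in U$.}
\]
There are $kN(U\setminus\{\xi\})$ assignments on $U$ that are good on $U\setminus\{\xi\}$.
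If one of them is bad, then the row of $\xi$ is weighted, so a fixed end $v$ of this row lies in the hull.
By the claim, the assignment is determined by its code, its value at $\xi$, and its restriction to $U\setminus(W'\cup\{\xi\})$.
This restriction is good.
By induction, there are at most $(2/k)^{|W'|-1}N(U\setminus\{\xi\})$ choices for it, and $|W'|-1\ge D/4$.
So the number of bad assignments among those considered is at most
\[
kN(U\setminus\{\xi\})\sum_{D\ge40}C^D(2/k)^{D/4}\le\tfrac k2\,N(U\setminus\{\xi\}),
\]
provided that $k$ is large enough.
This completes the induction.
Since $N(\emptyset)=1$, there is a good assignment of all variables.

\medskip
\noindent\emph{Step 4: a good assignment has the required property.}
Its normals take a bounded number of values and give rank $\rho$.
Suppose that the assertion fails for remote vertices $u$ and $w$.
Then there are a nonzero $a\in\RR^3$ and nonzero weights $\omega_f$ on some rows of $H$ such that
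\begin{equation}\label{eq:load}
\sum\omega_fA_f(p)=\langle a,p_u-p_w\rangle\qquad\text{for all $p\in\MM$.}
\end{equation}
Let $S$ be a component of the weighted rows.
Every other component lies entirely inside or entirely outside the hull of $S$.
If $S$ had more than $R$ vertices, the weights inside the hull and the set $Z=\{u,w\}$ would show that the assignment is bad.
So $S$ has at most $R$ vertices, and by the choice of colours, its normals are generic.

We show that $S$ contains $u$ or $w$.
Suppose it does not.
Let $L$ be the space of level placements that are zero outside $V(S)$.
Its dimension is $|E(S)|+\frac12\df(S)+\varphi_0(S)$.
By \eqref{eq:load}, the form $A=\sum_{f\in E(S)}\omega_fA_f$ vanishes on $L$.
The rows of $S$ are thus dependent on $L$, and their common kernel $L_0\subseteq L$ has dimension at least $\frac12\df(S)+1$.

Because the normals are generic, the rank of these rows on $L$ does not change under small changes of the normals.
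So if the normals move with any velocities $\dot n_f$, then each $q\in L_0$ can be moved within $L$, with some velocity $\dot q$, so that it stays in the kernel.
Differentiating the equations and summing with the weights gives
\[
0=\sum_{f\in E(S)}\omega_f\langle\dot n_f,q(f)\rangle+A(\dot q)=\sum_{f\in E(S)}\omega_f\langle\dot n_f,q(f)\rangle.
\]
Hence $q(f)=0$ for all rows of $S$, that is, $q$ is constant on $V(S)$.

If some frame meets $V(S)$ without being contained in it, then this constant is a horizontal vector.
In that case $\dim L_0\le2$ and $\df(S)\le2$, so there is only one such frame by \eqref{eq:D}.
Whether or not such a frame exists, every level placement agrees on $V(S)$ with an element of $L$ up to a vertical translation.
Therefore $A$ vanishes on all of $\MM$.
This contradicts the independence of the rows of $H$.

Let $T$ consist of $u$, the component containing $u$ if there is one, and all frames meeting these vertices.
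As $u$ and $w$ are remote, $T$ avoids $w$ and the component containing $w$.
The placement equal to $a$ on $T$ and to $0$ elsewhere is level.
For this placement, the left side of \eqref{eq:load} is $0$ and the right side is $|a|^2$, a contradiction.
\end{proof}

\section{The drawing}

We first construct a placement with few slopes in which only edges with remote ends may cross.

\begin{lemma}\label{lem:rough}
There is a level placement\/ $p^0$ with rational coordinates and with the following properties.
\begin{parts}
\item\label{few} The vectors\/ $p^0(e)$ have nonzero first coordinates and a bounded number of slopes.
\item\label{nonzero} $P_0(p^0)\ne0$.
\item\label{near} Edges with a common end are not parallel.
Two edges without a common end are disjoint, unless an end of one and an end of the other are remote.
\end{parts}
\end{lemma}

\begin{proof}
Let $R'\ge2R$ be a large constant, specified at the end of the proof.
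Let $P$ be the product of $P_0$ and the following polynomials on $\MM$:
\begin{itemize}
\item for every edge $e$, the first coordinate of $p(e)$;
\item for any two edges $e,e'$ with a common end, the third coordinate of $p(e)\times p(e')$;
\item for any two edges without a common end that are within distance $R'$ and do not lie on the same frame, the signed volume of the tetrahedron spanned by their ends.
\end{itemize}
Frames are induced, so the four ends in the last case do not all lie on one frame.
Hence no factor is identically zero.
For a constant $K$ depending on $R'$, the degree of $P$ is at most $K|B|$ in the height of a frame $B$ and at most $K$ in every other coordinate.
Put $\eta=1/(100(K+1))$.

We fix the coordinates one at a time, keeping $P$ a nonzero polynomial in the remaining ones.
This is possible as long as each coordinate has more candidate values than the degree of $P$ in it.

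For a frame $B$ of length $m$, let $J_B=\lceil\log m\rceil$.
We begin with the heights, choosing the height $h_B$ among the multiples of $\eta2^{-J_B}$ in $[0,1]$.
Next we give every vertex $v$ a \emph{scale} $\sigma_v$ and a \emph{target} $\tau_v\in\RR^3$.
The $i$th vertex of $B$ has the target
\[
\bigl(\cos\tfrac{2\pi i}{m},\,\sin\tfrac{2\pi i}{m},\,h_B\bigr).
\]
If $\dist(v,B)<J_B$, let $b(v)$ be a vertex of $B$ nearest to $v$, and put
\[
\sigma_v=2^{\dist(v,B)-J_B},\qquad\tau_v=\tau_{b(v)}.
\]
By \ref{far}, this happens for at most one frame.
All other vertices have scale $1$ and target $0$.
We choose each remaining coordinate of $v$ among the multiples of $\eta\sigma_v$ within $\sigma_v/100$ of the corresponding coordinate of $\tau_v$.
There are more than $K$ candidates, so we obtain $p^0$ with $P(p^0)\ne0$.
This proves \ref{nonzero} and the first assertions of \ref{few} and \ref{near}.

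Let $uv$ be an edge.
The scales of its ends differ by a factor of at most $2$, and we claim that $|\tau_u-\tau_v|\le C\sigma_v$.
This is clear if one of the scales is $1$.
Otherwise both ends are assigned to the same frame $B$.
With $r=\dist(v,B)$, the vertices $b(u)$ and $b(v)$ are within distance $2r+2$.
By \ref{geo},
\[
|\tau_u-\tau_v|\le C(r+1)/|B|\le C\sigma_v.
\]
Thus $p^0(uv)$ is $\eta\sigma_v/2$ times an integer vector of bounded length.
This proves \ref{few}.

Now consider two edges without a common end.
Suppose first that they lie on the same frame, of length $m$.
The vertices of this frame are within $1/(50m)$ of those of a regular $m$-gon in its plane.
They form a star-shaped simple polygon, so the two edges are disjoint.
If the edges do not lie on the same frame and are within distance $R'$, then they are not coplanar, because $P(p^0)\ne0$.

In the remaining case their distance exceeds $R'$.
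If their ends $u$ and $w$ are not remote, then both are within distance $R$ of a frame $B$, of length $m$ say.
Vertices of $B$ nearest to $u$ and to $w$ are at least $R'-2R$ apart along $B$.
For large $R'$ this forces $J_B>R+1$, so all four ends are assigned to $B$.
By \ref{geo}, the two segments lie within $C'/m$ of $\tau_u$ and $\tau_w$, respectively, where $C'$ does not depend on $R'$ or $\eta$.
On the other hand, $|\tau_u-\tau_w|\ge4(R'-2R)/m$.
For $R'$ large enough, the segments are disjoint.
\end{proof}

We can now prove the first statement of the Main Theorem.
Take the natural normals of $p^0$, after scaling each vector $p^0(e)$ to have first coordinate $1$.
By \ref{few}, they take a bounded number of values.
Put two rows in the same \emph{class} if they have the same natural normal and also the same normal in Lemma~\ref{lem:remote}.
The number of classes is bounded.

Give each class one normal, and treat these normals as unknowns.
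The conclusions of Lemma~\ref{lem:remote} follow from the nonvanishing of finitely many minors: one of order $\rho$, and one of order $\rho+3$ for each remote pair.
By that lemma, these minors are nonzero polynomials in the unknowns.
So the conclusions hold for some rational normals that are constant on classes and arbitrarily close to the natural ones.
We fix such normals.

By \ref{minor} and \ref{nonzero}, the rows of the edges outside $F$ are independent on $\MM_F$ for the natural normals, and they vanish on $p^0$.
Hence, for the new normals, they vanish on a rational placement $p^1\in p^0+\MM_F$ that is as close to $p^0$ as we wish.
Let
\[
p=p^1+q,
\]
where $q$ is a small rational solution for the new normals.
By \ref{collapse}, we have $q\in\MM_F$.

If $e\in F$, then $p(e)=p^0(e)$.
If $e\notin F$, then $p(e)$ is nonzero and perpendicular to two independent vectors, namely its two normals, or its normal and a vertical vector.
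So its slope is determined by the classes of its rows.
Altogether $p$ has a bounded number of slopes, and no slope depends on $q$.

Property \ref{near} is preserved under small perturbations, so it holds for $p$.
Suppose that edges $e$ and $e'$ have remote ends $u$ and $w$.
The lines containing them meet only if $p_u-p_w$ lies in the span of their directions, which has dimension at most $2$.
As $q_u-q_w$ ranges over all of $\RR^3$, this excludes a proper affine subspace of the solutions $q$.
Choose $q$ outside these finitely many subspaces.
Then edges meet only at common ends.
Every vertex has an incident edge, so it follows that the vertices are distinct and that no edge contains a third vertex.
Clearing denominators gives the required drawing.

\section{Maximum degree four}\label{sec:four}

Let $\mathcal{G}_n$ be the set of $4$-regular graphs on $\{1,\ldots,n\}$ with girth at least $700$.
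For large $n$, we have $|\mathcal{G}_n|\ge C^{-n}n^{2n}$ \cite{Bol}.

\begin{lemma}\label{lem:count}
For any set of\/ $k$ slopes in\/ $\RR^3$, at most\/ $(Ck)^{6n}n^{2n-n/700}$ graphs in\/ $\mathcal{G}_n$ have a spatial drawing with these slopes.
\end{lemma}

\begin{proof}
Fix such a drawing of a graph $G\in\mathcal{G}_n$.
Call an edge \emph{twisted} if it is the middle edge of a three-edge path whose directions are linearly independent.
At most two edges at a vertex are parallel.
Hence, if $vw$ is not twisted, all edges at $v$ and $w$ lie in one plane, and the edges at either end already span this plane.
So every component formed by the untwisted edges lies in a plane.
As the drawing has no crossings, these edges form a planar graph.
Its girth is at least $5$, so it has at most $5n/3$ edges.
Thus at least $n/3$ edges are twisted.

Greedily choose $m\ge n/312$ twisted edges at mutual distance at least $3$, and delete their ends.
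The remaining graph has minimum degree at least $3$.
Each of its components contains a cycle, so there are at most $n/700$ components.
Let $E_0$ consist of a spanning forest of this graph and, for each chosen edge, a three-edge path witnessing that it is twisted.
Then
\[
|E_0|\ge(n-2m-n/700)+3m\ge n+n/700.
\]

The slope of an edge imposes two linear equations on the $3n$ coordinates of a placement.
The equations of the forest are independent.
The six equations of a witnessing path determine its two inner vertices uniquely from its ends, because its three directions are independent.
So $E_0$ gives $2|E_0|$ independent equations.
Add further edges one at a time, each increasing the rank, until we have a set $E_1$ with the same solution space $U$ as all edges of $G$.
With $d=\dim U$, we get
\[
n\le|E_1|\le|E_0|+(3n-2|E_0|-d)\le2n-n/700-d.
\]

Fix a linear form $\ell$ on $\RR^3$ that is nonzero on each of the $k$ directions.
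We describe $G$ by three pieces of data.
\begin{itemize}
\item The set $E_1$ and the slopes of its edges, which determine $U$.
For a given size, there are at most $\binom{kn^2}{|E_1|}\le(Ckn)^{|E_1|}$ choices.
\item The order of the vertices by the value of $\ell$ in the drawing, with ties.
This is a face of an arrangement of at most $n^2$ hyperplanes in $U$.
There are at most $\sum_{i\le d}2^i\binom{n^2}{i}\le(Cn^2/d)^d\le C^nn^d$ choices.
\item The oriented directions of the four edges at every vertex.
There are at most $(2k)^{4n}$ choices.
\end{itemize}
These data determine $G$.
Indeed, suppose an edge leaves $u$ in a given direction.
Consider the vertices $v$ for which $p_v-p_u$ is parallel to this direction for all $p\in U$.
They include the other end of the edge, and in the drawing they all lie on its line.
Since the edge contains no third vertex, its other end is the next of them after $u$ in the appropriate direction of the order.
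Multiplying the three bounds and summing over $|E_1|$ and $d$ proves the lemma.
\end{proof}

To finish the proof of the Main Theorem, take the disjoint union of all graphs in $\mathcal{G}_n$.
If it has a spatial drawing with $k$ slopes, then Lemma~\ref{lem:count} gives $C^{-n}n^{2n}\le(Ck)^{6n}n^{2n-n/700}$.
Hence $k\ge cn^{1/4200}$, which tends to infinity with $n$.

\end{document}
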